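\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Real}{Re}

\title[The sharp $L^p$ Schwarz lemma]{A short proof of the sharp $L^p$ Schwarz lemma\\ for real harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kovalev proved that the Poisson operator satisfies $\|P_rf\|_p\le r\|f\|_\infty$ for all real $f$ of mean zero and all $0<r<1$ exactly when $p\le p_\R=4.109\ldots$. We give a short calculus proof with no series computations and no numerical estimates. One integration by parts shows that $\|P_r\|/r$ has no interior maximum, so only the limits $r\to0$ and $r\to1$ matter. The same argument gives the best constant for every $p\ge1$.
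\end{abstract}

\maketitle

\section{Known results and what is new}

Norms on the unit circle $\T$ are taken with respect to $d\theta/2\pi$. For $f\in L^\infty(\T)$ with Poisson integral $u$ in the unit disc $\D$, write $P_rf(\zeta)=u_r(\zeta)=u(r\zeta)$. Put
\[
c_p=\frac4\pi\,\|\cos\theta\|_p .
\]
This is a continuous, strictly increasing function of $p$, with $c_1=8/\pi^2<1$ and $c_p\to4/\pi>1$ as $p\to\infty$. So there is a unique $p_\R\in(1,\infty)$ with $c_{p_\R}=1$. Its numerical value, $4.109\ldots$, plays no role below.

\begin{theorem}[Kovalev {\cite[Theorem 1.1]{K}}]\label{main}
Let $0<p\le\infty$. The inequality $\|P_rf\|_p\le r\|f\|_\infty$ holds for all real $f\in L^\infty(\T)$ of mean zero and all $0<r<1$ if and only if $p\le p_\R$.
\end{theorem}

The extremal function is the Poisson integral of $\operatorname{sgn}\cos\theta$,
\begin{equation}\label{U}
U(z)=\frac4\pi\Real\arctan z=\frac2\pi\arctan\frac{2r\cos\theta}{1-r^2},
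\qquad z=re^{i\theta}.
\end{equation}
It is familiar from the pointwise harmonic Schwarz lemma of Heinz \cite{H}. Its extremality for integral means follows from Littlewood's subordination principle \cite[Theorem 1.7]{D}, and Betsakos \cite{B} proved the analogous statement in every dimension. The difficulty in Theorem~\ref{main} is to bound
\[
B(r)=r^{-p}\,\|U_r\|_p^p,\qquad 0<r<1 .
\]

The only earlier proof that I know is the one in \cite{K}, which splits the range of radii at $r^2=7/8$. Below that point it uses a monotonicity lemma for ratios of moments, a power series for the fourth moment, and an inequality for the iterated harmonic sums in its coefficients. Above that point it interpolates between $L^2$ and $L^\infty$ and estimates both norms with explicit numerical constants.

We keep the reduction to $U$ and the sharpness argument from \cite{K}, and reprove them in Section~\ref{deduction}. Everything else is replaced by the following fact, which is the new content of this note.

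\begin{proposition}\label{shape}
For every $1\le p<\infty$ there is $\rho\in[0,1]$ such that $B'<0$ on $(0,\rho)$ and $B'>0$ on $(\rho,1)$.
\end{proposition}

It yields Theorem~\ref{main} in a more general form: for $1\le p<\infty$, $0<r<1$ and real $f$ of mean zero,
\begin{equation}\label{sharp}
\|P_rf\|_p\le\max(1,c_p)\,r\,\|f\|_\infty ,
\end{equation}
and no smaller constant works for all $r$. The results of \cite{K} on complex functions and on functions with nonzero mean are independent of Theorem~\ref{main} and are not treated here.

\section{Proof of Proposition \ref{shape}}

Put
\[
\varphi(x)=(\arctan x)^p,\qquad t=\frac{2r}{1-r^2},\qquad
I(r)=\int_0^{\pi/2}\varphi(t\cos\theta)\,d\theta .
\]
Then $t$ increases with $r$, and $B=(2/\pi)^{p+1}r^{-p}I$ by \eqref{U}. On $[0,\infty)$ the function $\varphi$ is $x^p$ times a smooth function. Hence $x\varphi'$ and $x^2\varphi''$ are continuous there, and we may differentiate $I$ twice under the integral sign. Let $D=r\,\partial/\partial r$. To compare $I$ with $r^p$, we apply the operator $D^2-p^2$, which annihilates $r^p$.

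\medskip
\noindent\textbf{Step 1: an integration by parts.}
Write $x=t\cos\theta$. Since $Dt=t\sqrt{1+t^2}$, $D^2t=t(1+2t^2)$ and $t^2\sin^2\theta=t^2-x^2$, the chain rule gives
\begin{align*}
D^2\bigl[\varphi(x)\bigr]&=(1+t^2)\,x^2\varphi''(x)+(1+2t^2)\,x\varphi'(x),\\
\partial_\theta\bigl[t\sin\theta\cdot x^2\varphi'(x)\bigr]
&=(x^2-t^2)\,x^2\varphi''(x)+(3x^2-2t^2)\,x\varphi'(x).
\end{align*}
The second line has integral zero over $0\le\theta\le\pi/2$, since the bracket vanishes at both ends. The sum of the two lines depends on $x$ alone. With $v=\arctan x$, so that $(1+x^2)\varphi'(x)=pv^{p-1}$, this sum is
\[
x\bigl(x(1+x^2)\varphi'(x)\bigr)'=p\,v^{p-1}\tan v+p(p-1)\,v^{p-2}\sin^2v .
\]
Subtracting $p^2\varphi(x)=p^2v^p$ and integrating in $\theta$, we obtain
\begin{equation}\label{ode}
D^2I-p^2I=H(t):=\int_0^{\pi/2}h(t\cos\theta)\,d\theta ,
\end{equation}
where $h$ is the continuous function on $[0,\infty)$ given by $h(0)=0$ and
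\[
h(x)=p\,v^{p+2}k(v),\qquad
k(v)=\frac{\tan v-v}{v^3}-(p-1)\,\frac{v^2-\sin^2v}{v^4}.
\]

\medskip
\noindent\textbf{Step 2: $H$ changes sign at most once.}
Since $(\tan v-v)'=\tan^2v$ and $(v^2-\sin^2v)''=4\sin^2v$, Taylor's formula with integral remainder gives
\[
k(v)=\int_0^1\left[\Bigl(\frac{\tan sv}{v}\Bigr)^2
-4(p-1)(1-s)\Bigl(\frac{\sin sv}{v}\Bigr)^2\right]ds .
\]
On $(0,\pi/2)$ the function $(\tan y)/y$ increases strictly and $(\sin y)/y$ decreases. So $k$ is strictly increasing, and clearly $k(v)\to+\infty$ as $v\to\pi/2$. Hence there is $a\in[0,\infty)$ such that $h$ is negative on $(0,a)$, and is positive and strictly increasing on $(a,\infty)$.

If $0<t\le a$, then $H(t)<0$. If $t>a$, put $h^+=\max(h,0)$ and substitute $x=t\cos\theta$ in the negative part of the integral:
\[
H(t)=\int_0^{\pi/2}h^+(t\cos\theta)\,d\theta
-\int_0^a\frac{|h(x)|}{\sqrt{t^2-x^2}}\,dx .
\]
The first integral is strictly increasing in $t>a$, and the second is nonincreasing. Therefore, for every $t_0>0$,
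\begin{equation}\label{once}
H(t_0)\ge0\quad\Longrightarrow\quad H(t)>0\ \text{ for all }t>t_0 .
\end{equation}

\medskip
\noindent\textbf{Step 3: so does $B'$.}
As in Sturm's comparison argument, consider the Wronskian
\[
W=r^p(DI-pI)=r^{2p}D(r^{-p}I),
\]
which has the sign of $B'$. By \eqref{ode}, $DW=r^pH(t)$. Also $W(0+)=0$, because $I$ and $DI=\sqrt{1+t^2}\int_0^{\pi/2}x\varphi'(x)\,d\theta$ stay bounded as $r\to0$.

Suppose that $W(r_0)\ge0$ for some $r_0\in(0,1)$. By the mean value theorem, $DW\ge0$ at some point of $(0,r_0)$. By \eqref{once}, $DW>0$ on $[r_0,1)$, and so $W>0$ on $(r_0,1)$. The proposition follows, with $\rho$ the infimum of all such $r_0$, or $\rho=1$ if there are none. \qed

\section{Proof of \eqref{sharp} and Theorem \ref{main}}\label{deduction}

Let $1\le p<\infty$. By \eqref{U}, $U_r/r\to(4/\pi)\cos\theta$ uniformly as $r\to0$, and $|U_r|\to1$ boundedly almost everywhere as $r\to1$. Thus $B(0+)=c_p^p$ and $B(1-)=1$. By Proposition~\ref{shape}, the supremum of $B$ is the larger of these two limits:
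\begin{equation}\label{sup}
\sup_{0<r<1}\frac{\|U_r\|_p}{r}=\max(1,c_p).
\end{equation}

Now let $f$ be real, with mean zero and $\|f\|_\infty\le1$, and let $u$ be its Poisson integral. We recall Littlewood's argument that $\|u_r\|_p\le\|U_r\|_p$. Since $u(0)=0$, the maximum principle gives $|u|<1$. Write $u=\Real F$ with $F$ holomorphic and $F(0)=0$. As $(4/\pi)\arctan$ maps $\D$ conformally onto the strip $|\Real w|<1$, the function $\omega=\tan(\pi F/4)$ maps $\D$ into $\D$, fixes $0$, and satisfies $u=U\circ\omega$.

Let $V$ be harmonic in $|z|<r$, continuous on $|z|\le r$, and equal to $|U|^p$ on $|z|=r$. Since $|U|^p$ is subharmonic, $|U|^p\le V$ on this disc. By the Schwarz lemma $|\omega(z)|\le|z|$, so $|u|^p\le V\circ\omega$ there. The mean value property of $V\circ\omega$ and of $V$ gives
\[
\|u_r\|_p^p\le V(\omega(0))=V(0)=\|U_r\|_p^p .
\]
Together with \eqref{sup}, this proves \eqref{sharp}. Taking $f=\operatorname{sgn}\cos\theta$, we also see from \eqref{sup} that the constant is best possible.

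That constant equals $1$ exactly when $c_p\le1$, that is, when $p\le p_\R$. This proves Theorem~\ref{main} for $1\le p<\infty$. The inequality holds for $p<1$ and fails for $p=\infty$ because $\|\cdot\|_p$ is nondecreasing in $p$. \qed

\end{document}
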